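\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbX}{\mathbb X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bfD}{\mathbf D}
\newcommand{\homo}{\mathrm{hom}}
\newcommand{\capa}{\mathrm{Cap}^{\mathrm{hom}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\De}{\mathrm d}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}

\title[Disconnection via Gaussian isoperimetry]{Disconnection and entropic repulsion for the harmonic crystal via Gaussian isoperimetry}
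\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the harmonic crystal on $\bbZ^d$, $d\geq3$, with stationary, ergodic and uniformly elliptic conductances, and the event that its level-set above $\alpha$ fails to connect the blow-up of a compact set to the boundary of a surrounding box. We give a short proof of the quenched large deviation bounds of Chiarini and Nitzschner for this event and for the accompanying entropic repulsion. The Gaussian isoperimetric inequality reduces the upper bounds to a deterministic estimate on Dirichlet energies, which we prove by compactness. No decomposition of the field, union bound over interfaces or solidification estimate for random walks is needed. The additional cost of deviating from the limiting profile is obtained with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the cost of isolating a macroscopic body in the percolative phase of the level-sets of the Gaussian free field. For constant conductances, Sznitman~\cite{Szn15} bounded this cost from both sides in terms of a capacity when the body is a box. Nitzschner~\cite{Nit18} treated general compact sets by means of the solidification estimates of Nitzschner and Sznitman~\cite{NS20}, and Chiarini and Nitzschner~\cite{CN20} showed that disconnection pushes the field down towards a harmonic profile. In~\cite{CN21}, the same two authors extended these results to random conductances. The upper bounds for general sets in all these works combine a two-scale coarse-graining with solidification. So does the recent study~\cite{CMN26} of other strongly correlated Gaussian fields; see also~\cite{CLN25} for solidification on percolation clusters. Our purpose is to prove the main results of~\cite{CN21}, namely Theorems 5.1, 7.1 and 7.2 there, by a much shorter argument that uses neither tool.

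\medskip

Let us set up the model and state the bounds. Fix $d\geq3$ and $\lambda\in(0,1)$. Each nearest-neighbor edge $\{x,y\}$ of $\bbZ^d$ carries a conductance $\omega_{x,y}\in[\lambda,1]$, and the law $P$ of $\omega$ is stationary and ergodic under lattice shifts. The associated Dirichlet form is
\begin{equation}
\cE^\omega(f)=\sum_{\{x,y\}}\omega_{x,y}\big(f(x)-f(y)\big)^2 ,
\end{equation}
where each edge is counted once. We write $g^\omega$ for its Green function, and $\bbP^\omega$ for the law of the centered Gaussian field $(\varphi_x)_{x\in\bbZ^d}$ with covariance $g^\omega$. The level-set above $\alpha\in\bbR$ is $E^{\geq\alpha}=\{x:\varphi_x\geq\alpha\}$. Given $M>0$ and a compact set $A\subseteq(-M,M)^d$, put
\[
A_N=(NA)\cap\bbZ^d,\qquad S_N=\{x\in\bbZ^d:|x|_\infty=\lfloor MN\rfloor\},
\]
and define the \emph{disconnection event}
\begin{equation}
\cD^\alpha_N=\{\text{no nearest-neighbor path in $E^{\geq\alpha}$ joins $A_N$ to $S_N$}\}.
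\end{equation}

The bounds involve two critical levels $\oa\leq\alpha_{**}$, which delimit a strongly percolative regime $\alpha<\oa$ and a strongly non-percolative regime $\alpha>\alpha_{**}$. They also involve the capacity $\capa$ and the harmonic potentials $h_{\cdot}$ of the Brownian motion that arises as the scaling limit of the variable-speed walk among the conductances. All definitions are recalled in Section~\ref{sec:facts}. The following statements hold for $P$-a.e.\ $\omega$. For $\alpha<\alpha_{**}$, Theorem~\ref{thm:lower} gives
\begin{equation}\label{eq:introlower}
\liminf_{N\to\infty}\frac1{N^{d-2}}\log\bbP^\omega[\cD^\alpha_N]\geq-\frac12(\alpha_{**}-\alpha)^2\capa(A).
\end{equation}
For $\alpha<\oa$ and $A$ with non-empty interior $\mathring A$, Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:introupper}
\limsup_{N\to\infty}\frac1{N^{d-2}}\log\bbP^\omega[\cD^\alpha_N]\leq-\frac12(\oa-\alpha)^2\capa(\mathring A).
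\end{equation}
The same theorem describes the entropic repulsion. For a continuous, compactly supported $\eta:\bbR^d\to\bbR$, not identically zero, set
\[
\langle\bbX_N,\eta\rangle=\frac1{N^d}\sum_{x\in\bbZ^d}\varphi_x\,\eta\Big(\frac xN\Big),\qquad \mathscr H^\alpha_{\mathring A}=-(\oa-\alpha)h_{\mathring A},
\]
and write $\langle v,\eta\rangle=\int v\eta\,\De x$ for functions $v$ on $\bbR^d$. Then, for $\Delta>0$,
\begin{equation}\label{eq:introrep}
\begin{split}
\limsup_{N\to\infty}\frac1{N^{d-2}}\log\,&\bbP^\omega\Big[\big|\langle\bbX_N,\eta\rangle-\langle\mathscr H^\alpha_{\mathring A},\eta\rangle\big|\geq\Delta\,;\,\cD^\alpha_N\Big]\\
&\leq-\frac12(\oa-\alpha)^2\capa(\mathring A)-\frac{\Delta^2}{4W(\eta)},
\end{split}
\end{equation}
where $W(\eta)\in(0,\infty)$ is the energy of $\eta$, see~\eqref{eq:W}. In~\cite{CN21} the last term is a positive constant that may also depend on $\alpha$, $A$ and $M$.

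\medskip

We now explain the proof of the upper bounds. If $T$ is an event of probability at least $\frac12$, Gaussian isoperimetry bounds the probability of any other event $F$ by $e^{-I/2}$, where $I$ is the least Dirichlet energy of a function $f$ that moves some configuration of $F$ into $T$. We let $T$ be the event that the level-set above $\alpha+a<\oa$ is well connected in \emph{every} box of side $L$ within distance of order $N$ from the origin. By the definition of $\oa$, a union bound shows that $T$ is typical for some $L=o(N^{1/(d-1)})$. This is all we need to know about percolation.

A function $f$ that moves a disconnected configuration into $T$ must reach the height $a$ near every path of $L$-boxes from $A_N$ to $S_N$. It remains to bound the energy of such a function from below. We raise $f$ to a height just below $a$ inside the surface of boxes where it is large. This creates jumps along the surface, but their total size is $O(L^{d-1}\cE^\omega(f))=o(N^{d-1})$, so they vanish in the scaling limit. In the limit, the raised function is a competitor in the variational problem for the capacity of $\mathring A$, and its energy is at most that of $f$.

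Several ingredients are borrowed. Deriving Gaussian large deviation bounds from isoperimetry goes back to Ben Arous and Ledoux~\cite{BL93}, see also~\cite{Led96}, and Muirhead~\cite{Mui23} has used the isoperimetric inequality in level-set percolation to obtain decoupling estimates. The chaining of good boxes comes from~\cite{Szn15}, and the exploration of boxes in Section~\ref{sec:energy} resembles the one in~\cite{NS20}. That functions with vanishing jumps have Sobolev limits is a familiar principle in free discontinuity problems, see~\cite{DCL89,AFP00}. Measuring a capacity excess by a Dirichlet distance is an idea of~\cite{CN20}. The lower bound is the change of measure of~\cite{Szn15,Nit18,CN21}, with the connectivity estimates replaced by a bounded union bound.

Apart from textbook facts, we rely on two results: the Gaussian isoperimetric inequality, and the qualitative homogenization theorem of~\cite{NSS17}, on which~\cite{CN21} is based as well. The paper~\cite{CN21} also establishes the percolation phase transition, the decay of connectivities and an absorption estimate for random walks that is uniform in $\omega$. We do not reprove these results, and our arguments do not use them.

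\medskip

The article is arranged as follows. Section~\ref{sec:facts} fixes the notation and collects the analytic and Gaussian facts we need. Section~\ref{sec:energy} contains the deterministic energy estimate. We prove~\eqref{eq:introlower} in Section~\ref{sec:lower}, and~\eqref{eq:introupper} and~\eqref{eq:introrep} in Section~\ref{sec:upper}.

Throughout, $C$ stands for a finite positive constant that can differ between occurrences. It depends only on $d$ and $\lambda$ unless other arguments are shown.

\section{Notation and preliminary results}\label{sec:facts}

In this section we recall the critical levels and some potential theory, and we record three lemmas: on homogenization, on oscillations in a box, and on shifts of the Gaussian field.

We write $B(x,r)=\{y\in\bbZ^d:|y-x|_\infty\leq r\}$, and $\partial K$ for the outer vertex boundary of $K\subseteq\bbZ^d$. For $K\subseteq\bbR^d$, we let $K_N=(NK)\cap\bbZ^d$, and $K^\delta$ is the closed $\delta$-neighborhood of $K$ in the sup-norm. Paths are always nearest-neighbor paths. Given an integer $L\geq1$ and $z\in\bbZ^d$, we use the boxes
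\[
B_z=\big(z+[0,L)^d\big)\cap\bbZ^d\ \subseteq\ D_z=\big(z+[-3L,4L)^d\big)\cap\bbZ^d .
\]

The critical levels are those of~\cite[Section 3]{CN21}. The level $\alpha_{**}$ is the infimum of all $\beta$ for which there exists $\rho>1$ with
\begin{equation}\label{eq:starstar}
\lim_{L\to\infty}\ \sup_{x\in B(0,L^\rho)}\bbP^\omega\big[\text{a path in $E^{\geq\beta}$ joins $B(x,L)$ to $\partial B(x,2L)$}\big]=0 .
\end{equation}
By monotonicity, every $\beta>\alpha_{**}$ has this property. Next, let $\beta_+>\beta_-$, and call a set \emph{large} if its diameter is at least $L/10$. A site $z$ is \emph{good} if
\begin{itemize}
\item[i)] $B_z\cap E^{\geq\beta_+}$ has a large component, and
\item[ii)] for each unit vector $e\in\bbZ^d$, any two large components, one of $B_z\cap E^{\geq\beta_+}$ and one of $B_{z+Le}\cap E^{\geq\beta_+}$, are connected in $D_z\cap E^{\geq\beta_-}$.
\end{itemize}
The level $\oa$ is the supremum of all $\beta$ such that, whenever $\beta>\beta_+>\beta_-$, there exists $\rho>d-1$ with
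\begin{equation}\label{eq:bar}
\lim_{L\to\infty}\ \sup_{z\in B(0,L^\rho)}\frac1{\log L}\log\bbP^\omega[z\text{ is not good}]=-\infty .
\end{equation}
Both levels are $P$-a.s.\ constant and finite, see~\cite[Section 3]{CN21} and~\cite{DPR18}. This serves only to phrase the theorems: our proofs treat a fixed $\omega$ and use just~\eqref{eq:starstar} and~\eqref{eq:bar}.

\medskip

We turn to the continuum objects. Let $a^\homo$ be the deterministic, non-degenerate covariance matrix of the limiting Brownian motion, and set
\[
\bfD(u,v)=\frac12\int_{\bbR^d}\nabla u\cdot a^\homo\nabla v\,\De x,\qquad\bfD(u)=\bfD(u,u).
\]
The space $\cH=\{u\in L^{2d/(d-2)}(\bbR^d):\nabla u\in L^2(\bbR^d)\}$ is a Hilbert space under $\bfD$. For a bounded set $K$ that is open or closed, $h_K(x)$ is the probability that the Brownian motion started at $x$ hits $K$, and $\capa(K)=\bfD(h_K)$. We use the two classical variational characterizations, see~\cite[Sections 2.1, 2.2 and 4.3]{FOT11}. For compact $K$,
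\begin{equation}\label{eq:capcompact}
\capa(K)=\inf\{\bfD(u):u\in C_c^\infty(\bbR^d),\ u=1\text{ on a neighborhood of }K\}.
\end{equation}
For a bounded open set $O$, the function $h_O$ minimizes $\bfD$ over the convex set of $v\in\cH$ with $v\geq1$ a.e.\ on $O$. Hence, if $s>0$ and $v\in\cH$ satisfies $v\geq s$ a.e.\ on $O$, then $\bfD(v-sh_O,h_O)\geq0$, that is,
\begin{equation}\label{eq:capopen}
\bfD(v)\geq s^2\capa(O)+\bfD(v-sh_O).
\end{equation}
For a non-zero $\eta\in C_c(\bbR^d)$ we define
\begin{equation}\label{eq:W}
W(\eta)=\sup\{\langle v,\eta\rangle^2:v\in\cH,\ \bfD(v)\leq1\}\in(0,\infty).
\end{equation}
Equivalently, $W(\eta)=\iint\eta(x)g^\homo(x,y)\eta(y)\,\De x\,\De y$, with $g^\homo$ the Green function of $\bfD$.

\medskip

The homogenization result we need is~\cite[Theorem 3.1]{NSS17} for the potentials $\omega_{x,y}r^2$. For $P$-a.e.\ $\omega$ and every open cube $Q\subseteq\bbR^d$, as $N\to\infty$,
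\begin{equation}\label{eq:Gamma}
\frac1{N^{d-2}}\sum_{x\in Q_N}\sum_{i=1}^d\omega_{x,x+e_i}\big(f(x+e_i)-f(x)\big)^2\quad\text{$\Gamma$-converges in $L^2(Q)$ to}\quad\frac12\int_Q\nabla u\cdot a^\homo\nabla u\,\De x .
\end{equation}
Here $f$ is identified with the piecewise affine interpolation of $f(N\,\cdot)$ from $N^{-1}\bbZ^d$. Explicitly, if $f_N\to u$ in $L^2(Q)$ along a subsequence, the lower limit of the sums along it is at least the integral, and each $u\in W^{1,2}(Q)$ is the $L^2(Q)$-limit of a \emph{recovery sequence} whose sums converge to the integral. The matrix in the limit is given by the periodic cell formula~\cite[Lemma 3.2]{NSS17}, which is a standard expression for $a^\homo$, see~\cite{Owh03,Bis11}.

\emph{From now on we fix an $\omega$ for which~\eqref{eq:Gamma} holds and the two critical levels take their almost sure values, and we drop $\omega$ from the notation.} To a function $f_N$ on $\bbZ^d$ we attach the step function $\widehat f_N(x)=f_N(\lfloor Nx\rfloor)$ on $\bbR^d$, with the integer part taken coordinatewise. If the sums in~\eqref{eq:Gamma} are bounded, $\widehat f_N$ differs from the affine interpolation by $O(1/N)$ in $L^2_{\rm loc}(Q)$.

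\begin{lem}\label{lem:hom}
\textup{i)} Let $f_N$, for $N$ in an infinite set, be finitely supported functions such that $N^{2-d}\cE(f_N)\to\ell<\infty$. Along a subsequence, $\widehat f_N$ converges in $L^2_{\rm loc}(\bbR^d)$ and a.e.\ to some $f\in\cH$ with $\bfD(f)\leq\ell$.

\textup{ii)} Let $A$ be compact and $\varepsilon>0$. There exist $\delta>0$ and finitely supported functions $f_N$ such that $f_N=1$ on $(A^\delta)_N$ and $\limsup_NN^{2-d}\cE(f_N)\leq\capa(A)+\varepsilon$.
\end{lem}

\begin{proof}
i) The affine interpolations have compact support, and their gradients are bounded in $L^2$ by ellipticity. By the Sobolev inequality and Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to some $f\in\cH$. The step functions have the same limit, and a further subsequence converges a.e. Now apply~\eqref{eq:Gamma} and let $Q\uparrow\bbR^d$.

ii) By~\eqref{eq:capcompact}, there are $\delta>0$ and $u\in C_c^\infty(\bbR^d)$ with $u=1$ near $A^\delta$ and $\bfD(u)\leq\capa(A)+\varepsilon$. Take an open cube $Q\supseteq\supp u$, a recovery sequence $v_N$ for $u$ on $Q$, and $\chi\in C_c^\infty(Q\setminus A^\delta)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\supp\nabla u$. With $u_N=u(\cdot/N)$ and $\chi_N=\chi(\cdot/N)$, set $f_N=\chi_Nv_N+(1-\chi_N)u_N$. This function equals $1$ on $(A^\delta)_N$. For large $N$, $(1-\chi_N(x))(u_N(y)-u_N(x))=0$ for all neighbors $x,y$, and therefore
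\[
f_N(y)-f_N(x)=\chi_N(x)\big(v_N(y)-v_N(x)\big)+\big(\chi_N(y)-\chi_N(x)\big)(v_N-u_N)(y).
\]
The energy of the first term is at most $(\bfD(u)+o(1))N^{d-2}$. That of the second is $o(N^{d-2})$, since $\chi_N$ has increments $O(1/N)$ and $\widehat v_N-\widehat u_N\to0$ in $L^2_{\rm loc}(Q)$.
\end{proof}

The next lemma is the well-known fact that effective resistances in a box are bounded when $d\geq3$. For $K\subseteq\bbZ^d$, let $\cE_K(f)$ be the part of $\cE(f)$ coming from edges with both endpoints in $K$, and let $\osc_Kf=\max_Kf-\min_Kf$.

\begin{lem}\label{lem:osc}
For every discrete cube $K$ and every $f:K\to\bbR$, one has $(\osc_Kf)^2\leq C\,\cE_K(f)$.
\end{lem}

\begin{proof}
Let $K$ have side $n$, and put $k=\lceil\log_2n\rceil$. Given $x\in K$, choose cubes $\{x\}=K_0\subseteq\dots\subseteq K_k=K$ with sides $2^j\wedge n$, and let $m_j$ be the mean of $f$ on $K_j$. By Jensen's inequality and the Poincar\'e inequality in $K_j$,
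\[
(m_{j-1}-m_j)^2\leq\frac1{|K_{j-1}|}\sum_{y\in K_j}(f(y)-m_j)^2\leq C\,2^{(2-d)j}\,\cE_K(f).
\]
Summing the square roots gives $|f(x)-m_k|\leq C\,\cE_K(f)^{1/2}$.
\end{proof}

Finally, we recall the Gaussian isoperimetric inequality~\cite{Bor75,ST78} in the following form. If $\gamma$ is a non-degenerate centered Gaussian measure on $\bbR^n$ with covariance $G$, and $T$ is a Borel set with $\gamma(T)\geq\frac12$, then
\begin{equation}\label{eq:iso}
\gamma\big(\{v:\operatorname{dist}(v,T)\geq t\}\big)\leq e^{-t^2/2},\qquad t\geq0,
\end{equation}
where the distance refers to the norm $\|v\|^2=v\cdot G^{-1}v$. We call an event \emph{local} if it depends on finitely many coordinates of $\varphi$.

\begin{lem}\label{lem:gauss}
Let $F$ and $T$ be local events with $\bbP[T]\geq\frac12$.

\textup{i)} One has $\bbP[F]\leq e^{-I(F,T)/2}$, where
\[
I(F,T)=\inf\{\cE(f):f\text{ is finitely supported and }\varphi+f\in T\text{ for some }\varphi\in F\}.
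\]

\textup{ii)} If $f$ is finitely supported and $\varphi-f\in F$ for all $\varphi\in T$, then
\[
\bbP[F]\geq\tfrac14\exp\big(-\tfrac12\cE(f)-2\,\cE(f)^{1/2}\big).
\]
\end{lem}

\begin{proof}
i) Let both events depend only on the coordinates in the finite set $\Lambda$, and let $G=g|_{\Lambda\times\Lambda}$. For a finite set $V\supseteq\Lambda$, the Gaussian law with density proportional to $e^{-\cE(f)/2}$ on functions supported in $V$ has as its covariance the Green function $g_V$ killed outside $V$. Taking a marginal of a Gaussian density minimizes the exponent over the remaining variables, so
\[
v\cdot(g_V|_{\Lambda\times\Lambda})^{-1}v=\min\{\cE(f):f|_\Lambda=v,\ \supp f\subseteq V\},\qquad v\in\bbR^\Lambda .
\]
As $V\uparrow\bbZ^d$, the matrices $g_V|_{\Lambda\times\Lambda}$ increase to $G$ as quadratic forms. Thus $G$ is invertible, and $\|v\|^2$ is the infimum of $\cE(f)$ over the finitely supported extensions $f$ of $v$. Every point of $F$ therefore lies at distance at least $I(F,T)^{1/2}$ from $T$, and~\eqref{eq:iso} applies.

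ii) The variable $Y=\cE(f,\varphi)$, defined by polarization, is centered Gaussian with variance $\cE(f)$, and $\bbE[Y\varphi_x]=f(x)$. By the Cameron--Martin formula,
\[
\bbP[F]=\bbE\big[\mathbf 1_F(\varphi-f)\,e^{Y-\cE(f)/2}\big]\geq\bbE\big[\mathbf 1_T\,e^{Y-\cE(f)/2}\big].
\]
By Chebyshev's inequality, $T\cap\{Y\geq-2\cE(f)^{1/2}\}$ has probability at least $\frac14$.
\end{proof}

\section{Energy estimate for blocking functions}\label{sec:energy}

In this section we prove the deterministic estimate behind the upper bounds. We fix $M>0$ and a compact set $A\subseteq(-M,M)^d$ with non-empty interior, and we abbreviate $h=h_{\mathring A}$.

Given $N$ and $L$, a \emph{chain} is a nearest-neighbor path $z_0,\dots,z_n$ in $L\bbZ^d$, with $n\geq0$, such that $B_{z_0}\subseteq A_N$. The chain \emph{escapes} if $B_{z_n}\cap B(0,MN)=\emptyset$. We say that $f:\bbZ^d\to\bbR$ \emph{blocks at height} $a>0$ if
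\begin{equation}\label{eq:block}
\text{for every escaping chain $z_0,\dots,z_n$ there is an $i<n$ with }\max_{D_{z_i}}f\geq a .
\end{equation}

\begin{prop}\label{prop:energy}
Let $a>0$, and let $L=L(N)$ satisfy $L^{d-1}/N\to0$. For $N$ in an infinite set, let $f_N$ block at height $a$. Assume that $\cE(f_N)=O(N^{d-2})$ and that $\widehat f_N\to f\in\cH$ almost everywhere. Then
\begin{equation}\label{eq:energy}
\bfD(f)\geq a^2\capa(\mathring A)+\tfrac12\bfD(f-ah).
\end{equation}
\end{prop}

\begin{proof}
Fix $s\in(0,a)$ and put $\varepsilon=a-s$. It suffices to prove~\eqref{eq:energy} with $s$ in place of $a$, and then to let $s\uparrow a$.

\medskip
\noindent\textbf{Step 1: Raising the function.}
Let $U_N$ be the union of the boxes $B_{z_n}$ over all chains $z_0,\dots,z_n$ such that $\max_{D_{z_i}}f_N<a$ for every $i<n$. Taking $n=0$ shows that $U_N$ contains every box $B_z\subseteq A_N$ with $z\in L\bbZ^d$. By~\eqref{eq:block}, none of these chains escapes, so $U_N\subseteq B(0,MN+L)$. Define
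\[
w_N=(s-f_N)_+\,\mathbf 1_{U_N}.
\]
Then $f_N+w_N$ equals $f_N\vee s$ on $U_N$, and $f_N$ elsewhere.

Along an edge with both endpoints in $U_N$, or both outside $U_N$, the increment of $w_N$ is at most that of $f_N$ in absolute value. Consider now an edge $\{x,y\}$ with $y\notin U_N$ and $x\in B_z\subseteq U_N$, where $z\in L\bbZ^d$. Then $\max_{D_z}f_N\geq a$, since otherwise a chain ending at $z$ could be extended to the box containing $y$. Using Lemma~\ref{lem:osc}, we find
\[
|w_N(x)-w_N(y)|=w_N(x)\leq(\osc_{D_z}f_N-\varepsilon)_+\leq\varepsilon^{-1}(\osc_{D_z}f_N)^2\leq C\varepsilon^{-1}\cE_{D_z}(f_N).
\]
Each box $B_z$ is left by $2dL^{d-1}$ edges, and each edge lies in at most $7^d$ of the boxes $D_z$, $z\in L\bbZ^d$. Hence
\begin{equation}\label{eq:jump}
\sum_{\{x,y\}:\,x\in U_N,\,y\notin U_N}|w_N(x)-w_N(y)|\leq C\varepsilon^{-1}L^{d-1}\cE(f_N)=o(N^{d-1}).
\end{equation}

\medskip
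\noindent\textbf{Step 2: Passing to the limit.}
For $1\leq i\leq d$, we split the difference quotient of $\widehat w_N$ as
\begin{equation}\label{eq:split}
N\big(\widehat w_N(\cdot+e_i/N)-\widehat w_N\big)=p_{N,i}+q_{N,i},
\end{equation}
where $q_{N,i}$ comes from the edges in~\eqref{eq:jump} and $p_{N,i}$ from all other edges. By Step 1,
\begin{equation}\label{eq:pq}
\|p_{N,i}\|_{L^2}^2\leq\lambda^{-1}N^{2-d}\cE(f_N)=O(1),\qquad\|q_{N,i}\|_{L^1}=o(1).
\end{equation}
All these functions vanish outside a fixed cube, and the total variation of $\widehat w_N$ is the sum over $i$ of the $L^1$-norms of~\eqref{eq:split}. So $(\widehat w_N)$ is bounded in $BV(\bbR^d)$. By the compactness theorem for $BV$, see~\cite[Theorem 3.23]{AFP00}, a subsequence converges in $L^1$ and a.e.\ to a compactly supported function $w$.

Testing~\eqref{eq:split} against $\zeta\in C_c^\infty(\bbR^d)$ and using~\eqref{eq:pq}, we obtain
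\[
\Big|\int w\,\partial_i\zeta\,\De x\Big|=\lim_N\Big|\int(p_{N,i}+q_{N,i})\,\zeta\,\De x\Big|\leq\sup_N\|p_{N,i}\|_{L^2}\,\|\zeta\|_{L^2}.
\]
Thus $\nabla w\in L^2$, and $w\in\cH$.

\medskip
\noindent\textbf{Step 3: Comparing the energies.}
Let $v=f+w\in\cH$. If $x\in\mathring A$, then for large $N$ the box containing $\lfloor Nx\rfloor$ lies in $A_N$, and hence in $U_N$. It follows that $v\geq s$ a.e.\ on $\mathring A$.

Moreover, $w_N\,(f_N+w_N-s)=0$ everywhere, so at almost every point either $w=0$ or $v=s$. The gradient of a Sobolev function vanishes a.e.\ on each set where the function is constant. Hence at almost every point one of $\nabla w$ and $\nabla v$ is zero, and $\bfD(v,w)=0$. With~\eqref{eq:capopen} we conclude that
\[
\bfD(f)=\bfD(v)+\bfD(w)\geq s^2\capa(\mathring A)+\bfD(v-sh)+\bfD(w)\geq s^2\capa(\mathring A)+\tfrac12\bfD(f-sh),
\]
where the last inequality holds because $f-sh=(v-sh)-w$.
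\end{proof}

\begin{rem}
The exponent $d-1$ in Proposition~\ref{prop:energy} cannot be lowered. Suppose that $N^{1/(d-1)}\ll L\ll N$. Let $f_N$ equal $a$ at one point of each box $B_z$, $z\in L\bbZ^d$, that meets $S_N$, and $0$ elsewhere. Then $f_N$ blocks at height $a$, while $\cE(f_N)=O((N/L)^{d-1})=o(N^{d-2})$. The requirement $\rho>d-1$ in~\eqref{eq:bar} is what will allow us to take $L^{d-1}=o(N)$.
\end{rem}

\section{Quenched lower bound on disconnection}\label{sec:lower}

In this section we prove~\eqref{eq:introlower}. We lower the field near $A_N$ until it is strongly non-percolative there, and we apply~\eqref{eq:starstar} at a scale proportional to $N$.

\begin{theorem}\label{thm:lower}
For $P$-a.e.\ $\omega$, every $M>0$, every compact set $A\subseteq(-M,M)^d$ and every $\alpha<\alpha_{**}$,
\[
\liminf_{N\to\infty}\frac1{N^{d-2}}\log\bbP^\omega[\cD^\alpha_N]\geq-\frac12(\alpha_{**}-\alpha)^2\capa(A).
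\]
\end{theorem}

\begin{proof}
Fix $\beta>\alpha_{**}$ and $\varepsilon>0$, and take $\delta$ and $f_N$ from Lemma~\ref{lem:hom} ii). Decreasing $\delta$, we may assume that $A^\delta\subseteq(-M,M)^d$. Let $L=\lfloor\delta N/3\rfloor$, and cover $A_N$ by at most $C(M,\delta)$ boxes $B(x,L)$ with centers $x\in A_N$. Let $T_N$ be the event that, for each of these centers, no path in $E^{\geq\beta}$ joins $B(x,L)$ to $\partial B(x,2L)$. With $\rho>1$ as in~\eqref{eq:starstar}, we have $A_N\subseteq B(0,L^\rho)$ for large $N$. A union bound therefore gives $\bbP[T_N]\to1$.

For large $N$, the boxes $B(x,2L+1)$ lie in $(A^\delta)_N$ and do not meet $S_N$. Any path from $A_N$ to $S_N$ thus begins with a crossing from some $B(x,L)$ to $\partial B(x,2L)$ along which $f_N=1$. If $\varphi\in T_N$, this crossing contains a point where $\varphi<\beta$. Consequently,
\[
\varphi-(\beta-\alpha)f_N\in\cD^\alpha_N\qquad\text{for all }\varphi\in T_N .
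\]
Both events are local, and Lemma~\ref{lem:gauss} ii) yields
\[
\liminf_{N\to\infty}\frac1{N^{d-2}}\log\bbP[\cD^\alpha_N]\geq-\frac12(\beta-\alpha)^2\big(\capa(A)+\varepsilon\big).
\]
Let $\varepsilon\downarrow0$ and $\beta\downarrow\alpha_{**}$.
\end{proof}

\section{Quenched upper bounds on disconnection and entropic repulsion}\label{sec:upper}

In this section we combine Lemma~\ref{lem:gauss} i) with Proposition~\ref{prop:energy}. The bounds~\eqref{eq:introupper} and~\eqref{eq:introrep} are the cases $\Delta=0$ and $\Delta>0$ of the following theorem. If $\eta=0$ and $\Delta>0$, the event in question is empty, so we may leave this case aside.

\begin{theorem}\label{thm:upper}
For $P$-a.e.\ $\omega$ the following holds. Let $M>0$, let $A\subseteq(-M,M)^d$ be compact with non-empty interior, and let $\alpha<\oa$. Then for every non-zero $\eta\in C_c(\bbR^d)$ and every $\Delta\geq0$,
\begin{equation}\label{eq:upper}
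\begin{split}
\limsup_{N\to\infty}\frac1{N^{d-2}}\log\,&\bbP^\omega\Big[\big|\langle\bbX_N,\eta\rangle-\langle\mathscr H^\alpha_{\mathring A},\eta\rangle\big|\geq\Delta\,;\,\cD^\alpha_N\Big]\\
&\leq-\frac12(\oa-\alpha)^2\capa(\mathring A)-\frac{\Delta^2}{4W(\eta)} .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Let $F_N$ be the local event in~\eqref{eq:upper}. Write $b=\oa-\alpha$ and $h=h_{\mathring A}$, so that $\mathscr H^\alpha_{\mathring A}=-bh$, and fix $a\in(0,b)$.

\medskip
\noindent\textbf{Step 1: A typical event.}
Set $\beta_-=\alpha+a$, choose $\beta_+\in(\beta_-,\oa)$, and let $\rho>d-1$ be as in~\eqref{eq:bar}. We work at the scale
\[
L=\big\lceil((M+1)N)^{1/\rho}\big\rceil,
\]
for which $L^{d-1}/N\to0$ and $B(0,(M+1)N)\subseteq B(0,L^\rho)$. Consider the local event
\[
T_N=\big\{\text{every $z\in L\bbZ^d\cap B(0,(M+1)N)$ is good}\big\}\cap\big\{|\langle\bbX_N,\eta\rangle|\leq N^{-1/4}\big\}.
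\]
The first event involves at most $(2L^\rho+1)^d$ sites, so its probability tends to $1$ by~\eqref{eq:bar}. For the second, the standard bound $g(x,y)\leq C(|x-y|\vee1)^{2-d}$, see~\cite{Bar17}, shows that the centered variable $\langle\bbX_N,\eta\rangle$ has variance at most $C(\eta)N^{2-d}\leq C(\eta)N^{-1}$. By Chebyshev's inequality, $\bbP[T_N]\to1$. Lemma~\ref{lem:gauss} i) now gives
\begin{equation}\label{eq:ell}
\limsup_{N\to\infty}\frac1{N^{d-2}}\log\bbP[F_N]\leq-\frac\ell2,\qquad\text{where }\ \ell=\liminf_{N\to\infty}\frac{I(F_N,T_N)}{N^{d-2}} .
\end{equation}

\medskip
\noindent\textbf{Step 2: Moving from $\cD^\alpha_N$ to $T_N$ requires blocking.}
We claim that for large $N$,
\begin{equation}\label{eq:claim}
\text{if $\varphi\in\cD^\alpha_N$ and $\varphi+f\in T_N$, then $f$ blocks at height $a$.}
\end{equation}
Let $z_0,\dots,z_n$ be an escaping chain. Shortening it, we may assume that $B_{z_n}$ is its first box that misses $B(0,MN)$. Then all $z_i$ lie in $B(0,MN+2L)\subseteq B(0,(M+1)N)$, so they are good for the configuration $\varphi+f$.

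Choose a large component of $\{\varphi+f\geq\beta_+\}\cap B_{z_i}$ for each $i$. The components with indices $i$ and $i+1$ are connected in $\{\varphi+f\geq\beta_-\}\cap D_{z_i}$. Concatenating, we get a path in $\{\varphi+f\geq\alpha+a\}\cap\bigcup_{i<n}D_{z_i}$ that starts in $A_N$ and leaves $B(0,MN)$, and so visits $S_N$. Since $\varphi\in\cD^\alpha_N$, this path contains a point $x$ with $\varphi_x<\alpha$. There $f(x)>a$, which proves~\eqref{eq:claim}.

\medskip
\noindent\textbf{Step 3: The energy of the shift.}
We bound $\ell$ from below, and may assume that it is finite. Along a subsequence, choose $\varphi^N\in F_N$ and finitely supported $f_N$ with
\[
\varphi^N+f_N\in T_N,\qquad N^{2-d}\cE(f_N)\to\ell .
\]
By Lemma~\ref{lem:hom} i), we may assume that $\widehat f_N\to f\in\cH$ in $L^2_{\rm loc}$ and a.e., with $\bfD(f)\leq\ell$. In view of~\eqref{eq:claim}, Proposition~\ref{prop:energy} applies and gives
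\begin{equation}\label{eq:ellbound}
\ell\geq a^2\capa(\mathring A)+\tfrac12\bfD(f-ah).
\end{equation}
Since $\varphi^N+f_N\in T_N$, we also have
\[
\frac1{N^d}\sum_x\varphi^N_x\,\eta\Big(\frac xN\Big)=-\frac1{N^d}\sum_xf_N(x)\,\eta\Big(\frac xN\Big)+O(N^{-1/4})\ \longrightarrow\ -\langle f,\eta\rangle .
\]
As $\varphi^N\in F_N$, it follows that $|\langle f-bh,\eta\rangle|\geq\Delta$. By~\eqref{eq:W},
\[
W(\eta)\,\bfD(f-ah)\geq\langle f-ah,\eta\rangle^2\geq\big(\Delta-(b-a)|\langle h,\eta\rangle|\big)_+^2 .
\]
Together with~\eqref{eq:ell} and~\eqref{eq:ellbound}, this shows that
\[
\limsup_{N\to\infty}\frac1{N^{d-2}}\log\bbP[F_N]\leq-\frac{a^2}2\capa(\mathring A)-\frac{\big(\Delta-(b-a)|\langle h,\eta\rangle|\big)_+^2}{4W(\eta)} .
\]
The left-hand side does not depend on $a$, and letting $a\uparrow b$ proves~\eqref{eq:upper}.
\end{proof}

\begin{rem}
Suppose that $\capa(A)=\capa(\mathring A)$ and $\oa=\alpha_{**}$. The latter equality is known for constant conductances~\cite{DGRS23}, and we do not address it here. Then~\eqref{eq:introlower} and~\eqref{eq:introupper} match, and for $\alpha<\oa$ and $P$-a.e.\ $\omega$ the two theorems give
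\[
\limsup_{N\to\infty}\frac1{N^{d-2}}\log\bbP^\omega\Big[\big|\langle\bbX_N,\eta\rangle-\langle\mathscr H^\alpha_{\mathring A},\eta\rangle\big|\geq\Delta\ \Big|\ \cD^\alpha_N\Big]\leq-\frac{\Delta^2}{4W(\eta)} .
\]
This is the conditional form of the entropic repulsion in~\cite{CN21}, with an explicit rate.
\end{rem}

\end{document}
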